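# Model structures and Quillen equivalences for fibrations of mixed variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stevenson constructed a model structure for bifibrations over a product $A\times B$ and, for quasi-categories $A$ and $B$, compared it with correspondences and with left fibrations. We remove two restrictions: the fibres may be arbitrary ∞-categories, and the base need not be a product. The model structure exists over any simplicial set with any two classes of edges. The comparison holds for products of arbitrary simplicial sets and for orthogonal factorization systems. It also holds for bases with non-unique factorizations, such as weak factorization systems on ∞-categories with pullbacks, and Nagata compactifications. There one explicit additional relation is needed.

## 1. Introduction

### Previous results

For simplicial sets $A,B$, Stevenson [St, Theorem A] constructs a model structure on $\mathrm{sSet}_{/A\times B}$ whose fibrant objects are the bifibrations. These have Kan fibres, which are covariant in $A$ and contravariant in $B$. For quasi-categories $A,B$, his Theorems B–D give Quillen equivalences with the category $\mathrm{Corr}(A,B)$ of correspondences and with the covariant model structure over $A\times B^{op}$, refining [AF]. The strongest related results I know are the following.

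- Campbell [Ca] proves, for all simplicial sets $A,B$, that a correspondence $X$ is fibrant if and only if $X\to B\star A$ is an inner fibration.
- Haugseng, Hebestreit, Linskens and Nuiten [HHLN], extending [BGN], dualize two-sided fibrations with ∞-category fibres. Their bases are products, or orthogonal factorization systems with suitable pullbacks.
- Juran [Ju] treats every orthogonal factorization system. He identifies the mixed fibrations defined below with Nuiten's (cocart, right)-fibrations [Nu] over a double ∞-category, and straightens them. Geiß [Ge] extends this straightening over the same class of bases.
- Liu and Zheng [LZ] glue *functors* along non-unique factorizations.

The results of [HHLN, Ju, Ge] are equivalences of ∞-categories or spaces rather than Quillen equivalences, and they require unique factorizations.

### New results

A *bimarked simplicial set* $S=(S,L,R)$ is a simplicial set with two sets of edges, each containing the degenerate edges. A *mixed fibration* is an inner fibration $p:X\to S$ such that:

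- edges in $L$ have $p$-cocartesian lifts with any given source;
- edges in $R$ have $p$-cartesian lifts with any given target.

Write $X^\natural$ for $X$ with the cocartesian edges over $L$ being $L$-marked and the cartesian edges over $R$ being $R$-marked.

Let $\mathrm{Sq}(S)_{m,n}$ be the set of maps $\Delta^m\times\Delta^n\to S$ that send horizontal edges (those constant in $\Delta^n$) to $L$ and vertical edges to $R$. A square has *top* $\Delta^1\times\{0\}$, *bottom* $\Delta^1\times\{1\}$, *left edge* $\{0\}\times\Delta^1$ and *right edge* $\{1\}\times\Delta^1$.

Let $Q\subseteq\mathrm{Sq}(S)_{1,1}$. Call $p$ *$Q$-exact* if every square of $X$ over $Q$ with cartesian vertical edges and cocartesian bottom has cocartesian top. This is the Beck–Chevalley condition.

**Theorem 1.** *For every $(S,L,R)$ and $Q$, bimarked simplicial sets over $S$ carry a left proper combinatorial simplicial model structure $\mathrm{Mix}_Q(S)$. Its cofibrations are the monomorphisms. Its fibrant objects are the $X^\natural$ with $X\to S$ a $Q$-exact mixed fibration.*

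Now let $D$ be any bisimplicial set, with first index horizontal. In §4 we put a model structure $M(D)$ on bisimplicial sets over $D$ with some horizontal edges marked. For a square $q$ of $D$, consider two maps over $q$:

- $e_q$, from the square with marked bottom to the square with marked top and bottom;
- $w_q$, the inclusion of top $\cup$ right edge into the unmarked square.

Let $M_Q(D)$ be the left Bousfield localization at the $e_q$ with $q\in Q$. Let $M_Q^W(D)$ be the further localization at the $w_q$ for all $q$ with degenerate left edge. The subscript $\mathrm{ex}$ means $Q=D_{1,1}$.

Let $dY$ be the diagonal of $Y$, with the marked horizontal edges $L$-marked and the vertical edges $R$-marked. Let $\tau Y$ be the twisted diagonal $[n]\mapsto Y([n],[n]^{op})$, with both kinds of edges marked.

**Theorem 2.** *For every bisimplicial set $D$, the functor $\tau$ is a left Quillen equivalence from $M_{\mathrm{ex}}(D)$ to the cocartesian model structure over the simplicial set $\tau D$.*

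Write $(K\boxtimes M)_{m,n}=K_m\times M_n$.

**Theorem 3.** *Assume one of the following.*

*(a) $S=A\times B$ for arbitrary simplicial sets $A,B$. The set $L$ (resp. $R$) consists of the edges degenerate in $B$ (resp. $A$), and $D=A\boxtimes B$.*

*(b) $(L,R)$ is an orthogonal factorization system on a quasi-category $S$, and $D=\mathrm{Sq}(S)$.*

*(c) $S$ is a quasi-category with pullbacks, and $L,R$ are subcategories containing the equivalences. The class $R$ is stable under base change, every morphism factors as $r\circ l$ with $l\in L$ and $r\in R$, and $D=\mathrm{Sq}(S)$.*

*Then for every $Q\subseteq D_{1,1}$,*
$$d:M_Q^W(D)\longrightarrow \mathrm{Mix}_Q(S)$$
*is a left Quillen equivalence, and it has a left Quillen homotopy inverse $G$. In cases (a) and (b), $M_Q^W(D)=M_Q(D)$. In case (c), the localization at the $w_q$ cannot in general be omitted.*

We prove this under a more general hypothesis, stated in §7. Case (c) includes every weak factorization system on a quasi-category with pullbacks. It also includes (open immersions, proper maps) on quasi-compact quasi-separated schemes with separated maps of finite type.

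Call the $D_{1,1}$-exact mixed fibrations *two-sided*.

**Corollary 4.**

1. *For all simplicial sets $A,B$, the twisted arrow construction $K\mapsto \mathrm{Tw}\,K=\tau GK$ is a left Quillen equivalence from $\mathrm{Mix}_{\mathrm{ex}}(A\times B)$ to the cocartesian model structure over $A\times B^{op}$.*
2. *In cases (a)–(c), the ∞-category of two-sided fibrations is equivalent to a full subcategory of $\mathrm{Fun}(\tau D,\mathrm{Cat}_\infty)$. It is cut out by the following condition. For each square with degenerate left edge, top $l$, bottom $l'$ and right edge $u$, and all objects $x,z$, the map*
$$u^*:\mathrm{Map}(l'_!x,z)\to\mathrm{Map}(l_!x,u^*z)$$
*is an equivalence.*
3. *Theorems 1–3 have unmarked versions for fibrations with Kan fibres. In case (a) these give Theorems A–D of [St] for all simplicial sets $A,B$, with the fibrant correspondences described by Campbell.*

For products of quasi-categories and in case (b), the ∞-categorical comparisons are due to [HHLN, Ju]. There the model structures and Quillen equivalences are what is new. To my knowledge, case (c) is new even at the level of ∞-categories.

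**A gap in [St].** The proof of Theorem D there uses the assertion that the diagonal $\Delta^n\to\Delta^n\times\Delta^n$ is a bivariant equivalence. This is false. For $A=B=\Delta^1$, the bifibration $\{(a,b):b\le a\}\subset A\times B$ has a section over the diagonal but no global section. We do not use that assertion, so Corollary 4(3) also repairs the proof.

## 2. Tools

*Marked right anodyne* maps are the marked anodyne maps of [HTT, 3.1.1.1]. They are generated by:

- (M1) the unmarked inner horn inclusions;
- (M2) $\Lambda^n_n\subset\Delta^n$ with last edge marked, for $n\geq1$;
- (M3) $\Delta^2$ with $01$ and $12$ marked, included into $(\Delta^2)^\sharp$;
- (M4) $K^\flat\subset K^\sharp$ for countable Kan complexes $K$.

They include $j^\sharp$ for right anodyne $j$, and they are stable under pushout-product with monomorphisms [HTT, 3.1.1.7, 3.1.2.3]. *Marked left anodyne* maps are their opposites. We freely use composition and cancellation of (co)cartesian edges [HTT, 2.4.1.7].

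We work in slice categories of simplicial sets with zero, one or two markings, and of bisimplicial sets with or without a marking on horizontal edges. Cofibrations are the monomorphisms. They are generated by the boundary inclusions and the maps marking one edge. The *cells* are the unmarked representables and the marked edges.

For a simplicial set $K$, let $X\otimes K$ be the product of $X$ with $K$, where $K$ carries all markings. In the bisimplicial case it is the product with $\Delta^0\boxtimes K$. Its structure map factors through $X$ unless another is specified. A hat denotes a pushout-product, and $\partial_n$ is the inclusion $\partial\Delta^n\subset\Delta^n$. Generators are always taken with all possible structure maps.

Call a functor *good* if it preserves colimits and cofibrations and lands in a model category with all objects cofibrant. It *inverts* a map if it sends it to a weak equivalence. The cofibrations inverted by a good functor form a saturated class.

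*Cell induction* is the following standard consequence of the skeletal filtration and the gluing lemma: a natural transformation of good functors is a weak equivalence if it is one on cells.

**Lemma 5.** *Each set $J$ of cofibrations generates a left proper combinatorial simplicial model structure with the following properties.*

1. *The fibrant objects are those with the extension property for the set*
$$\Lambda(J)=\{j\mathbin{\hat\otimes}\partial_n\}\cup\{i\mathbin{\hat\otimes}(\{\epsilon\}\subset\Delta^1)\},$$
*where $j\in J$, $i$ is a generating cofibration, and $\epsilon=0,1$. Enlarging $J$ is left Bousfield localization.*
2. *A good functor is left Quillen if it inverts $J$ and the projections $C\otimes\Delta^1\to C$ for all cells $C$.*
3. *If $K\to K'$ only adds markings and $X$ is fibrant, then $\mathrm{Map}(K',X)$ is a union of components of $\mathrm{Map}(K,X)$. Hence $K\to K'$ is a weak equivalence if every map from $K$ to a fibrant object extends to $K'$.*

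*Proof.* Apply the Cisinski–Olschok construction [Ol, §3, Theorem 3.16] to the cylinder $-\otimes\Delta^1$ and the maps $j\mathbin{\hat\otimes}\partial_n$; see also [Ci, 2.4.19]. It gives a combinatorial model structure in which lifting against $\Lambda(J)$ detects fibrant objects and fibrations between them. All objects are cofibrant, so it is left proper.

The saturation of $\Lambda(J)$ is stable under $\mathbin{\hat\otimes}\partial_n$, and it contains $i\mathbin{\hat\otimes}g$ for anodyne $g$. A cofibration is trivial if and only if it lifts against fibrations between fibrant objects [JT, 7.14]. Hence the structure is simplicial, and (1) follows.

For (2), cell induction shows that the functor inverts every $X\otimes\Delta^1\to X$. It then inverts $X\otimes\Delta^n\to X$, because $\Delta^n$ is a retract of a cube. By cell induction in $K$ it inverts every $j\otimes K$, and so it inverts $\Lambda(J)$ by two-out-of-three. Its right adjoint therefore preserves fibrations between fibrant objects, which suffices [JT, 7.15].

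For (3), extend along the trivial cofibrations $(K\to K')\mathbin{\hat\otimes}(\{v\}\subset\Delta^n)$. ∎

Lurie's cartesian model structure is the one generated by (M1)–(M4). Indeed, it is simplicial, and by [HTT, 3.1.1.6] it has the same fibrant objects. Since $C\otimes\{1\}\to C\otimes\Delta^1$ is marked right anodyne, a good functor out of it is left Quillen once it inverts (M1)–(M4).

**Lemma 6.** *Suppose a good functor inverts the inner horns, and the horns $\Lambda^2_0\subset\Delta^2$ with $01$ marked. Then it inverts $\Lambda^n_0\subset\Delta^n$ with $01$ marked, for all $n\ge2$. The dual statement also holds.*

*Proof.* Put
$$P_0=\Delta^{01}\cup\Delta^{02}\cup\Delta^{2\cdots n},\qquad P=\Delta^{01}\cup\Delta^{02\cdots n}.$$
The inclusions $P_0\subset P$ and $\Delta^{012}\cup\Delta^{2\cdots n}\subset\Delta^n$ are inner anodyne. The inclusion $P_0\subset\Delta^{012}\cup\Delta^{2\cdots n}$ is a pushout of the marked 2-horn. So $P\subset\Delta^n$ is inverted.

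One obtains $\Lambda^n_0$ from $P$ by attaching the faces $\{0,1\}\cup I$, for $\emptyset\ne I\subsetneq\{2,\dots,n\}$, along their 0-horns in order of dimension. Induction and two-out-of-three finish the proof. ∎

## 3. Proof of Theorem 1

Let $p:X\to S$ be a mixed fibration. A locally cocartesian edge over $L$ is $p$-cocartesian. To see this, note that each horn-filling problem takes place in the pullback of $X$ to a simplex. In that quasi-category the edge differs from a cocartesian edge by an equivalence. The dual holds over $R$. This has two consequences.

- **(i)** Over degenerate edges, both markings of $X^\natural$ consist of the equivalences in the fibres.
- **(ii)** Over a fixed edge of $L$ or $R$, being marked is invariant under composition with equivalences in the fibres.

Let $\mathbb I$ be the nerve of the free isomorphism. Let $J_S$ consist of:

- (J1) the inner horns;
- (J2) $\Lambda^n_0\subset\Delta^n$ with first edge $L$-marked, and $\Lambda^n_n\subset\Delta^n$ with last edge $R$-marked, for $n\geq1$;
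- (J3) the maps over a vertex of $S$ that give all edges of $\mathbb I$ both markings.

Let $\mathrm{Mix}_\emptyset(S)$ be the model structure generated by $J_S$.

*Each $X^\natural$ is fibrant.* With its $L$-marking, $X^\natural$ has the extension property for marked left anodyne maps over $(S,L)$. This is clear for the opposites of (M1)–(M3). For (M4), pull back to $K$. A section then sends each edge to an equivalence, which is locally cocartesian.

By (i), $X^\natural$ therefore extends along every $K\to K'$ with the following two properties:

- it is marked left anodyne for the $L$-markings;
- each $R$-marked edge of $K'$ is $L$-marked and lies over a degenerate edge.

This statement and its dual cover all of $\Lambda(J_S)$, except the maps $i\mathbin{\hat\otimes}(\{\epsilon\}\subset\Delta^1)$ where $i$ marks an edge. Those are covered by (ii).

The same argument applies to $j\mathbin{\hat\otimes}\partial_n$ for any marked anodyne $j$. This gives:

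- **(iii)** $L$-marked left anodyne maps and $R$-marked right anodyne maps induce equivalences on $\mathrm{Map}(-,X^\natural)$.

*Each fibrant object $X$ has this form.* By (J1) and (J2), $X\to S$ is a mixed fibration, and its marked edges are cocartesian, respectively cartesian. Let $e$ be a cocartesian edge over $l\in L$. Choose a marked lift $e'$ of $l$ with the same source, and write $e=w\circ e'$ with $w$ in a fibre. Then $w$ is an equivalence, so it has both markings by (J3). The triangle gives a square over $l$ with top $e'$, bottom $e$, and vertical edges $\mathrm{id}$ and $w$. Extension along $i\mathbin{\hat\otimes}(\{0\}\subset\Delta^1)$, where $i$ marks an edge, shows that $e$ is marked. The case of $R$ is dual.

In particular, the maps in (iii) are weak equivalences. Finally, define $\mathrm{Mix}_Q(S)$ by adding the generators $d(e_q)$ for $q\in Q$. By Lemma 5(3), its fibrant objects are the $Q$-exact $X^\natural$. ∎

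## 4. The bisimplicial model structure

Let $M(D)$ be generated by:

- (D1) $(\Lambda^m_k\subset\Delta^m)\mathbin{\hat\boxtimes}\partial_n$ for $0<k<m$;
- (D2) $\partial_m\mathbin{\hat\boxtimes}(\Lambda^n_k\subset\Delta^n)$ for $0<k\le n$;
- (D3) $j\boxtimes\Delta^0$ for $j$ a generating marked left anodyne map.

Call a map *elementary* if it lies in the saturation of (D1) and (D2). Elementary maps are stable under $\hat\otimes$ with monomorphisms. They include $Y\otimes g$ for $Y$ unmarked and $g$ right anodyne. Both facts hold with arbitrary structure maps.

For the $R$-marking we have $d(K\boxtimes M)=K^\flat\times M^\sharp$. So $d$ sends (D1) and (D2) to marked right anodyne maps.

A square is *vertically degenerate* if it factors through the projection to $\Delta^1\boxtimes\Delta^0$. It is *horizontally degenerate* if it factors through the projection to $\Delta^0\boxtimes\Delta^1$.

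**Lemma 7.**

1. *An object $X$ is fibrant if and only if it extends along (D1), (D2) and (D3)$\mathbin{\hat\otimes}\partial_n$, and satisfies the following. In each square over a vertically degenerate square of $D$, the top is marked if and only if the bottom is.*
2. *The functor $K\mapsto K\boxtimes\Delta^0$ is left Quillen on the cocartesian model structure over $D_{\bullet,0}$. Thus, for fibrant $X$, the map $X_{\bullet,0}\to D_{\bullet,0}$ is a cocartesian fibration with exactly its cocartesian edges marked.*
3. *Let $X$ be fibrant. If a square of $X$ over a horizontally degenerate square has marked bottom, then it has marked top.*

*Proof.* (1) The condition on squares is extension along $i\mathbin{\hat\otimes}(\{\epsilon\}\subset\Delta^1)$, where $i$ marks an edge. It remains to show that the corresponding extensions for boundary inclusions follow from (D2).

These maps have the form $\partial_m\mathbin{\hat\boxtimes}g$, with $g$ a contravariant trivial cofibration over $D_{m,\bullet}$. By (D2), the $m$-th relative matching map of $X\to D$ is a right fibration between right fibrations over $D_{m,\bullet}$. It is therefore a contravariant fibration [Ci, 4.1.5], and it lifts against $g$.

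(2) This follows from (D3) and the remark after Lemma 5.

(3) Let $C$ be the square with marked bottom. The inclusion of its bottom is elementary, and so is $\{1\}\subset\Delta^0\boxtimes\Delta^1$. Collapsing the bottom to a point is a weak equivalence by (D3). Hence $C\to\Delta^0\boxtimes\Delta^1$ is a weak equivalence over $D$. Every map $C\to X$ is therefore homotopic to one with degenerate top. Apply Lemma 5(3). ∎

## 5. Décalage

We use Illusie's total décalage,
$$(\mathrm{Dec}\,K)_{m,n}=K([n]\star[m]).$$
It also underlies the comparisons in [Nu, Ju]. It preserves colimits and monomorphisms.

The vertices of $\mathrm{Dec}\,\Delta^N\subset\Delta^N\boxtimes\Delta^N$ are written $st$ with $s\le t$, where $t$ is the horizontal coordinate. An edge $e$ of $K$ gives a horizontal edge $h_e:00\to01$ and a vertical edge $v_e:01\to11$. If $K$ has markings, we mark $h_e$ whenever $e$ carries a marking.

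**Lemma 8.** *$\mathrm{Dec}$ sends inner anodyne maps to elementary maps.*

*Proof.* Consider $\Lambda^N_k\subset\Delta^N$ with $0<k<N$. A nondegenerate cell of $\mathrm{Dec}\,\Delta^N$ is a pair $(H,V)$ of nonempty subsets of $[N]$ with $\max V\le\min H$. It is missing from $\mathrm{Dec}\,\Lambda^N_k$ exactly when $H\cup V\cup\{k\}=[N]$.

First take the missing cells with $\min H\ge k$. They have $0\in V$, and they come in pairs $(H,V\setminus k)$, $(H,V\cup k)$. Attach the pairs in order of dimension. Every other codimension-one face of the larger cell either lies in $\mathrm{Dec}\,\Lambda^N_k$ or is the larger cell of an earlier pair. Since $k$ is not the least element of $V\cup k$, each attachment is a pushout of (D2).

The remaining cells have $\min H<k$, and hence $N\in H$. Pair $(H\setminus k,V)$ with $(H\cup k,V)$, and attach in order of dimension. Every other face of the larger cell is again already present. Since $k$ is an inner vertex of $H\cup k$, each attachment is a pushout of (D1). ∎

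The object $\mathrm{Dec}\,\Delta^2$ is the union of three cells:

- the horizontal triangle $(00,01,02)$;
- the *middle square*, with top $\kappa:01\to02$ and bottom $h_{12}:11\to12$;
- the vertical triangle $(02,12,22)$.

The horizontal triangle exhibits $h_{02}=\kappa\circ h_{01}$. We use two filtrations.

**Right filtration.** Let $12$ be marked, and start from $\mathrm{Dec}\,\Lambda^2_2$.

- (R1) Attach the vertical triangle along its 2-horn, then the middle square along bottom $\cup$ right edge. Both steps are elementary.
- (R2) Mark $\kappa$.
- (R3) Attach the horizontal triangle along its 2-horn, whose last edge $\kappa$ is marked.

The result is $\mathrm{Dec}\,\Delta^2$ with $\kappa$ also marked. So $\mathrm{Dec}\,\Lambda^2_2\to\mathrm{Dec}\,\Delta^2$ is a weak equivalence provided (R3) and $e_q$ are, where $q$ is the image of the middle square.

**Left filtration.** Let $01$ be marked, and start from $\mathrm{Dec}\,\Lambda^2_0$.

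- (L1) Attach the horizontal triangle along its marked 0-horn.
- (L2) Attach the middle square along top $\cup$ left edge.
- (L3) Attach the vertical triangle along its 0-horn.

Let $\mathrm{Ar}[n]\subset\Delta^n\times\Delta^n$ be the nerve of the poset of pairs $st$ with $s\le t$, with its vertical edges marked. Extend $\mathrm{Ar}$ to simplicial sets by colimits. It preserves monomorphisms, because it preserves intersections of faces. For unmarked $K$ there are natural maps of marked simplicial sets
$$d\,\mathrm{Dec}\,K\longrightarrow\mathrm{Ar}\,K\longleftarrow K^\flat,\tag{1}$$
where the second is induced by $t\mapsto tt$.

**Lemma 9.** *Let $\Phi$ be a good functor that inverts marked right anodyne maps. For any simplicial set $M$ and any structure map on $\mathrm{Ar}\,K\times M^\sharp$, the functor $\Phi$ inverts the products of the maps (1) with $M^\sharp$.*

*Proof.* The marked homotopy $st\to tt$ exhibits $i:(\Delta^n)^\flat\to\mathrm{Ar}[n]$ as a retract of $i\mathbin{\hat\times}(\{1\}\subset(\Delta^1)^\sharp)$. So $i$ is marked right anodyne, and cell induction handles the second map.

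By this and Lemma 8, all three resulting functors of $K$ invert spine inclusions. For the first map we may therefore assume $K=\Delta^0$ or $\Delta^1$. It is then an isomorphism or a pushout of $\Lambda^2_1\subset\Delta^2$. ∎

The inclusions $\mathrm{Dec}\,\Delta^N\subset\Delta^N\boxtimes\Delta^N$ induce a natural marked map $\varepsilon:\mathrm{Dec}\,dY\to Y$.

**Lemma 10.** *Work in a model structure from Lemma 5 whose generators include (D1) and (D2). If $\mathrm{Dec}\circ d$ inverts elementary maps, then $\varepsilon$ is a weak equivalence for all $Y$.*

*Proof.* The inclusion $(\text{spine of }\Delta^m)\boxtimes\{n\}\subset\Delta^m\boxtimes\Delta^n$ is elementary. By cell induction, it suffices to treat a point and a horizontal edge, marked or not. For an edge $e$, the map $\varepsilon$ collapses $v_e$, which lies over a vertex. It is thus a retraction of a pushout of a cylinder inclusion. ∎

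## 6. Proof of Theorem 2

Reverse the horizontal direction. This replaces $D$ by a bisimplicial set $D'$ with diagonal $T=(\tau D)^{op}$. It replaces $M_{\mathrm{ex}}(D)$ by the structure $M'$ generated by (D1), (D2), all $e_q$, and the right-handed version (D3′) of (D3).

We must show that $d$, with its two markings merged, is a left Quillen equivalence from $M'$ to the cartesian model structure over $T$. Its inverse will be $\mathrm{Dec}$, with structure map $\mathrm{Dec}\,K\to\mathrm{Dec}\,T\to D'$.

*The functor $d$ is left Quillen.* It sends (D1), (D2) and (D3′) to marked right anodyne maps. It inverts $e_q$ by cancellation of cartesian edges. For a cell $C$, the map $C\otimes\{1\}\to C\otimes\Delta^1$ is an elementary map, followed by some $e_q$ if $C$ is marked. Apply Lemma 5(2).

*The functor $\mathrm{Dec}$ is left Quillen.* We check the generators.

- (M1) is Lemma 8.
- For (M2) with $n=1$, attach $v_e$ by (D2) and then $h_e$ by (D3′). For $n=2$, use the right filtration, in which (R3) is a pushout of (D3′). Lemma 6 gives $n>2$.
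- For (M3), map to a fibrant object. Since $h_{12}$ is marked, so is $\kappa$, and hence so is $h_{02}=\kappa\circ h_{01}$.
- For (M4), $(\mathrm{Dec}\,K)_{\bullet,0}=\coprod_sK_{s/}$ is a Kan complex. All its edges therefore become marked in a fibrant object.

The last two cases use Lemma 5(3).

*The composites.* Lemma 10 gives $\mathrm{Dec}\circ d\simeq\mathrm{id}$.

For marked $K$, apply Lemma 9 to the underlying simplicial set. Then, for each marked edge $e$, mark the edges $00\to01$ and $00\to11$ of the triangle $\mathrm{Ar}(e)$. This gives a natural zigzag
$$d\,\mathrm{Dec}\,K\to\mathrm{Ar}\,K\leftarrow K.$$
Under a map to a cartesian fibration, the edge $01\to11$ is cartesian. So the two newly marked edges are cartesian simultaneously. The equivalences of mapping spaces from Lemma 9 therefore restrict to the relevant unions of components. Hence $d\circ\mathrm{Dec}\simeq\mathrm{id}$. ∎

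## 7. The gluing theorem

### The hypothesis

Let $\mathrm{Fact}(S)_{n,q}$ be the set of maps $\varphi:\mathrm{Ar}[n]\times\Delta^q\to S$ such that:

- edges of the form (horizontal, degenerate) go to $L$;
- edges of the form (vertical, arbitrary) go to $R$, where degenerate edges count as vertical;
- the restriction to $\Delta^n\times\Delta^q$ is the projection followed by a simplex $\sigma\in S_n$.

For fixed $\sigma$, this is a version of the category of compactifications of [LZ].

Each $\varphi$ induces a map $\mathrm{Dec}\,\Delta^n\otimes\Delta^q\to\mathrm{Sq}(S)$. Each $g\in\mathrm{Sq}(S)_{n,n}$ restricts to an element $c(g)=g|\mathrm{Ar}[n]$ of $\mathrm{Fact}(S)_{n,0}$.

For a simplex $\sigma$, let $\lambda_\sigma$ and $\rho_\sigma$ be its composites with $st\mapsto t$ and $st\mapsto s$. For $l\in L$ and $r\in R$, the maps $\lambda_l$ and $\rho_r$ are the trivial factorizations. On degenerate edges $\lambda$ and $\rho$ agree.

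A *factorization datum* is a pair of bisimplicial subsets $D\subseteq\mathrm{Sq}(S)$ and $F\subseteq\mathrm{Fact}(S)$ satisfying the following.

- **(A1)** $D_{1,0}=L$ and $D_{0,1}=R$. The maps induced by elements of $F$ land in $D$, and $c(D_{n,n})\subseteq F_{n,0}$.
- **(A2)** For each $\sigma\in S_n$, the fibre $F(\sigma)\subseteq F_{n,\bullet}$ is weakly contractible.
- **(A3)** Let $\sigma\in S_2$. If $\sigma|01\in L$, some vertex of $F(\sigma)$ restricts to $\lambda$ on $01$ and has vertically degenerate middle square. If $\sigma|12\in R$, some vertex restricts to $\rho$ on $12$ and has horizontally degenerate middle square.

By (A1), $F$ contains $\lambda_l$ and $\rho_r$.

**Theorem 11.** *For every factorization datum and every $Q\subseteq D_{1,1}$, the functor $d:M^W_Q(D)\to\mathrm{Mix}_Q(S)$ is a left Quillen equivalence with a left Quillen homotopy inverse.*

*Proof.* We take $Q=\emptyset$ until the last paragraph.

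### Step 1: $d$ is left Quillen

By (iii) of §3, $d$ inverts (D1)–(D3). For a cell $C$, the map $C\otimes\{1\}\to C\otimes\Delta^1$ is elementary, except that the top must also be marked when $C$ is marked. The functor $d$ inverts that last step by (i) and (ii).

For $d(w_q)$, first fill the upper triangle by an inner horn. Then attach the left edge at its source, and attach the lower triangle along its 0-horn. The left edge lies over a degenerate edge, so by (i) we may treat it as $L$-marked. Both attachments are then pushouts of (J2).

### Step 2: construction of $G$

Call a map $Z\to Z'$ of unmarked bisimplicial sets a *levelwise equivalence* if every $Z_{n,\bullet}\to Z'_{n,\bullet}$ is a weak homotopy equivalence. We need the following criterion.

**(∗)** *A good functor on bisimplicial sets over a base inverts levelwise equivalences if it inverts $\Delta^n\boxtimes g$ whenever $g$ is right anodyne or is $\{0\}\subset\Delta^1$.*

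Indeed, comparison with the last vertex of $\Delta^q$ shows that it inverts
$$\Delta^n\boxtimes(\Delta^q\times\{\epsilon\})\to\Delta^n\boxtimes(\Delta^q\times\Delta^1).$$
By cell induction it inverts all $Z\otimes\{\epsilon\}\to Z\otimes\Delta^1$, with arbitrary structure maps. It therefore inverts the maps $i\mathbin{\hat\otimes}(\{\epsilon\}\subset\Delta^1)$, which generate the levelwise trivial cofibrations. Ken Brown's lemma gives (∗).

For $Z$ over $F$, put
$$G_0(Z)=\operatorname*{colim}_{\Delta^n\boxtimes\Delta^q\to Z}\mathrm{Dec}\,\Delta^n\otimes\Delta^q .$$
By (A1) this lies over $D$. The functor $G_0$ is good, since $G_0(K\boxtimes M)=\mathrm{Dec}\,K\otimes M$.

*We claim that $G_0$ inverts levelwise equivalences.* Right anodyne $g$ give elementary maps. By (∗), it remains to treat
$$\mathrm{Dec}\,\Delta^n\otimes\{0\}\to\mathrm{Dec}\,\Delta^n\otimes\Delta^1$$
over an element of $F_{n,1}$. Lemma 8, applied to spines, reduces this to $n\le1$. For $n=0$ it is a cylinder inclusion over a vertex.

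For $n=1$, write $\mathrm{Dec}\,\Delta^1=h\cup v$. The edges $\{00\}\otimes\Delta^1$ and $\{11\}\otimes\Delta^1$ lie over vertices. The inclusions of $\{11\}$ into $v$ and of $\{11\}\otimes\Delta^1$ into $v\otimes\Delta^1$ are elementary. So $v\otimes\{0\}\to v\otimes\Delta^1$ is a weak equivalence. After this attachment, the remaining square $h\otimes\Delta^1$ is attached by a map $w_q$ with degenerate left edge. This proves the claim.

For bimarked $K$ over $S$, let $Z_K=K\times_SF$. Thus $(Z_K)_{n,\bullet}=\coprod_{\sigma\in K_n}F(\sigma)$, where we suppress the map to $S$. Define $G(K)$ to be $G_0(Z_K)$ with the following edges marked:

- the edge $h$ indexed by $(e,\lambda_e)$, for each $L$-marked $e$;
- the edge $h$ indexed by $(e,\rho_e)$, for each $R$-marked $e$.

The functor $G$ is good.

An *adapted section* is a lift $K\to F_{\bullet,0}$ of $K\to S$ that sends $L$-marked edges $e$ to $\lambda_e$ and $R$-marked edges $e$ to $\rho_e$. By (A2), it gives a levelwise trivial cofibration $K\boxtimes\Delta^0\to Z_K$. Apply $G_0$ and push out along the addition of markings. We obtain a weak equivalence
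$$\mathrm{Dec}\,K\xrightarrow{\ \sim\ }G(K),\tag{2}$$
natural for maps that respect the sections.

### Step 3: $G$ is left Quillen

We check the conditions of Lemma 5(2). If the target of an inclusion has an adapted section, then (2) lets us replace $G$ by $\mathrm{Dec}$.

*(J1).* Choose any vertex of $F(\sigma)$ and apply Lemma 8.

*(J2) with $n=1$.* Over $\lambda_l$, attach $h$ by (D3) and then $v$ by a cylinder inclusion. Over $\rho_r$, attach $v$ by (D2), and then attach the marked edge $h$ at its target. The last step is a weak equivalence by Lemma 7(2), because $h$ lies over a vertex.

*(J2) for $\Lambda^2_0$.* Choose the section given by (A3), and use the left filtration. Step (L1) is a pushout of (D3). Step (L2) is a pushout of $i\mathbin{\hat\otimes}(\{0\}\subset\Delta^1)$ for a cofibration $i$, because the middle square is vertically degenerate in $D$. In (L3), the edge $02\to12$ lies over a vertex. So the inclusions of $\{22\}$ into the horn and into the triangle are both weak equivalences.

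*(J2) for $\Lambda^2_2$.* Choose the section given by (A3), and use the right filtration. The relevant $e_q$ is a weak equivalence by Lemma 7(3).

For (R3), by Lemma 7(2) it suffices to show that $\Lambda^2_2\subset\Delta^2$ is a cocartesian equivalence when its last edge is marked and lies over a degenerate edge. Pull a cocartesian fibration back to $Y\to\Delta^2$. The two spaces of marked sections fibre over the space of pairs consisting of $x\in Y_0$ and a cocartesian edge $y\to y'$ over $12$. On fibres, restriction is the map $\mathrm{Map}(x,y)\to\mathrm{Map}(x,y')$. This is an equivalence because the transport functor $Y_1\to Y_2$ is one.

*(J2) with $n>2$.* Apply Lemma 6.

*(J3).* Use the constant section. The simplicial set $(\mathrm{Dec}\,\mathbb I)_{\bullet,0}$ is a Kan complex, so all its edges become marked in a fibrant object.

*Cylinders on $C=\Delta^n$.* The functor $G$ does not distinguish the two markings over degenerate edges. We may therefore regard the edges $\{j\}\times\Delta^1$ as only $L$-marked. The usual prism decomposition then builds $C\otimes\{0\}\to C\otimes\Delta^1$ from (J1) and (J2). Hence $G$ inverts the projection and both end inclusions.

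*Cylinders on a marked edge $C$.* By the previous case, only an addition of markings remains. The sides and one end of $C\otimes\Delta^1$ are already marked, and we must mark the diagonal and the other end. Use the adapted section pulled back from $\lambda_l$ or $\rho_r$. Map to a fibrant object, and consider $\mathrm{Dec}$ of each of the two triangles.

- Over $\lambda_l$, the middle square is vertically degenerate in $D$. So $\kappa$ is marked if and only if $h_{12}$ is. Hence, when $h_{01}$ is marked, $h_{02}$ is marked if and only if $h_{12}$ is. Starting from the end $C\otimes\{0\}$, this forces both remaining markings.
- Over $\rho_r$, the middle square is horizontally degenerate in $D$, and the horizontal triangle lies in a fibre. If $h_{12}$ is marked, then $\kappa$ is an equivalence by Lemma 7(3). So $h_{01}$ is marked if and only if $h_{02}$ is. Starting from the end $C\otimes\{1\}$, this forces both remaining markings.

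Lemma 5(3) completes the step.

### Step 4: the composites

For $Y$ over $D$, the map $c$ gives a natural adapted section of $dY$. By (2) and Steps 1 and 3, $\mathrm{Dec}\circ d$ inverts elementary maps. Lemma 10 then gives natural weak equivalences
$$G(dY)\leftarrow\mathrm{Dec}\,dY\to Y.$$

For the other composite, define
$$H(Z)=\operatorname*{colim}_{\Delta^n\boxtimes\Delta^q\to Z}\mathrm{Ar}[n]\times(\Delta^q)^\sharp,$$
regarded as an $R$-marked object over $S$. For unmarked $K$ there is a natural zigzag
$$dG(K)\to H(Z_K)\leftarrow d(Z_K)\to K.\tag{3}$$
The first two maps are weak equivalences by Lemma 9 and cell induction on $Z_K$.

The third map is $d$ applied to the levelwise equivalence $Z_K\to K\boxtimes\Delta^0$ over $S\boxtimes\Delta^0$. Criterion (∗) applies to $d$ over this base. Indeed, right anodyne $g$ are covered by (iii). The map $\{0\}\subset\Delta^1$ then follows by two-out-of-three, because the projection off $\Delta^1$ is a map over the base.

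For bimarked $K$, add markings to the middle terms of (3) as follows.

- For $L$-marked $e$, give the edges $00\to01$ and $00\to11$ of the triangle $(e,\lambda_e)$ the $L$-marking.
- For $R$-marked $e$, in the triangle $(e,\rho_e)$, give $00\to01$ the $L$-marking and $00\to11$ the $R$-marking.

In $d(Z_K)$ only the edges $00\to11$ occur. This makes (3) a natural zigzag for all $K$.

Under a map to $X^\natural$, the edge $01\to11$ is cartesian. The two marking conditions in each triangle are therefore equivalent. Over $\lambda_e$ this follows from (i) and (ii). Over $\rho_e$ it follows from (i) and cancellation. By Lemma 5(3), the equivalences of mapping spaces from the unmarked case restrict to equivalences in the marked case. Thus $dG\simeq\mathrm{id}$.

Finally, a left Quillen equivalence remains one after localizing at a set of maps and at its image [Hi, 3.3.20]. This gives the result for $d$ and every $Q$. Since $Gd(e_q)$ is weakly equivalent to $e_q$, the functor $G$ descends as well. ∎

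## 8. Proof of Theorem 3

### Case (a)

For $\sigma=(\alpha,\beta)$, let $F(\sigma)$ be the single point $(\lambda_\alpha,\rho_\beta)$. Conditions (A1)–(A3) are immediate, and $G=\mathrm{Dec}$.

A square of $A\boxtimes B$ with degenerate left edge is vertically degenerate. So $w_q$ has the form $i\mathbin{\hat\otimes}(\{0\}\subset\Delta^1)$ and is already a weak equivalence in $M(D)$.

### Cases (b) and (c): conditions (A1) and (A3)

Take $F=\mathrm{Fact}(S)$, so that (A1) holds.

For (A3), suppose $\sigma|12\in R$. Place $\sigma$ on $\Delta^{023}$, and place a factorization of $\sigma|01$ on $\Delta^{012}$. Extend along the inner anodyne inclusion of their union into $\Delta^3$. Pull back along
$$00\mapsto0,\qquad 01,02\mapsto1,\qquad 11,12\mapsto2,\qquad 22\mapsto3.$$
This is the required vertex of $F(\sigma)$. The other half of (A3) is dual.

### Condition (A2)

Build the poset $\mathrm{Ar}[n]$ from its diagonal by adjoining elements $x=(s,t)$ in order of increasing $t-s$. Let $P$ be the poset built before $x$. Then $P_{<x}$ has greatest element $a=(s,t-1)$, and $P_{>x}$ has least element $b=(s+1,t)$.

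The inclusion
$$NP\cup_{\Delta^{\{a,b\}}}\Delta^{\{a,x,b\}}\subset N(P\cup\{x\})\tag{4}$$
is inner anodyne by [HTT, 2.1.2.3]. Indeed, it is a composite of pushouts of two pushout-joins:
$$(a\subset a\star x)\mathbin{\hat\star}(b\subset NP_{>x}),\qquad (a\subset NP_{<x})\mathbin{\hat\star}(NP_{>x}\subset x\star NP_{>x}).$$
So extending a diagram over $x$ amounts to factoring its edge $a\to b$. The conditions on horizontal and vertical edges amount to $(a\to x)\in L$ and $(x\to b)\in R$. In particular, $F(\sigma)$ is nonempty.

**Case (b).** The ∞-category of $(L,R)$-factorizations maps to $\mathrm{Fun}(\Delta^1,S)$ by a trivial fibration [HTT, 5.2.8.17]. By (4), each restriction map between the full subcategories of diagrams satisfying these conditions is a trivial fibration. The fibre over $\sigma$ of their composite is a contractible Kan complex. It equals $F(\sigma)$, because $R$ contains the equivalences.

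**Case (c).** Since $nn$ is terminal in $\mathrm{Ar}[n]$, we may work in $S_{/\sigma(n)}$, which has finite limits. By simplicial approximation, it suffices to show that each map $Z:K\to F(\sigma)$ from a finite poset is homotopic to the constant map at a fixed vertex $Z_0$.

Call a map $V\to U$ of $K$-diagrams a *Reedy $R$-map* if each relative matching map
$$V_k\to U_k\times_{\lim_{k'>k}U_{k'}}\lim_{k'>k}V_{k'}$$
lies in $R$. The usual Reedy induction, starting from the maximal elements of $K$, gives three facts.

- Reedy $R$-maps are closed under composition and base change.
- For a Reedy $R$-map, the maps $V_k\to U_k$ and $V_k\to U_k\times_{U_{k'}}V_{k'}$ for $k\le k'$ lie in $R$. They are composites of base changes of matching maps.
- Every map factors as a componentwise $L$-map followed by a Reedy $R$-map.

View $Z$ and $Z_0$ as functors from $\mathrm{Ar}[n]$ to $K$-diagrams. Both map to $\lambda_\sigma$ by the componentwise $R$-maps $st\to tt$. Put $Y=Z\times_{\lambda_\sigma}Z_0$. Its vertical edges, its edges in the $K$-direction, and its two projections are componentwise in $R$. On the diagonal it is $\sigma$.

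Using (4), construct $Z'\to Y$ one element at a time, starting with the identity on the diagonal. At $x$, choose a factorization
$$Z'_a\to Z'_x\to Z'_b\times_{Y_b}Y_x$$
into a componentwise $L$-map and a Reedy $R$-map. Then $Z'_x\to Z'_b$ is componentwise in $R$. Inductively, $Z'_x\to Y_x$ is a Reedy $R$-map. So the edges of $Z'_x$ in the $K$-direction lie in $R$.

Thus $Z'$ defines a map $K\to F(\sigma)$, with natural transformations $Z\leftarrow Z'\to Z_0$ in $F(\sigma)$. This proves (A2), so Theorem 11 applies in all three cases.

### The maps $w_q$ in case (b)

Let $q$ have degenerate left edge, top $l$ and right edge $u$. Since $l$ and $ul$ lie in $L$, so does $u$. Hence $u\in L\cap R$ is an equivalence.

It follows that $q$ is an equivalence in the quasi-category $D_{1,\bullet}$, so it extends over $\Delta^1\boxtimes\mathbb I$. Both vertex inclusions into $\mathbb I$ are right anodyne, and so is $\{1\}\subset\Delta^1$. By two-out-of-three, $K\boxtimes\{0\}\to K\boxtimes\Delta^1$ is a weak equivalence in $M(D)$ for $K=\{1\}$ and for $K=\Delta^1$. Hence so is $w_q$.

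### The maps $w_q$ are needed in case (c)

Take $S=\Delta^2$, with $L=\{01,02\}$ and $R=\{12\}$, together with the degenerate edges. This satisfies (c). There is a square $q$ with degenerate left edge, top $01$, bottom $02$ and right edge $12$.

The simplicial set $\tau D$ maps to the ordered set $0<2<1$. Pull back the left fibration classified by $\{*\}\to\{*,z\}\to\{*\}$. It has one section over $\tau$ of the square, but two over $\tau(\text{top}\cup\text{right edge})$. By Theorem 2, $w_q$ is not a weak equivalence in any $M_Q(D)$. Since $d$ inverts it, $d$ is not a Quillen equivalence on $M_Q(D)$. ∎

## 9. Proof of Corollary 4

**(1)** Compose $G=\mathrm{Dec}$ with $\tau$, and note that $(\tau\,\mathrm{Dec}\,K)_n=K([n]^{op}\star[n])$.

**(2)** By Theorems 2 and 3 and straightening [HTT, 3.2.0.1], two-sided fibrations correspond to the functors that are local for the maps $\tau(w_q)$. A marked section over the square is determined by its bottom edge, that is, by $x$, $z$ and a map $l'_!x\to z$. A marked section over top $\cup$ right edge is determined by $x$, $z$ and a map $l_!x\to u^*z$. Taking fibres over $(x,z)$ gives the stated condition.

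**(3)** Localize $M(D)$ at the maps marking one horizontal edge. Localize the other model structures at the images of these maps under $d$ and $\tau$. The Quillen equivalences persist.

The local mixed fibrations are those with Kan fibres; equivalently, every edge over $L$ is cocartesian and every edge over $R$ is cartesian. The local cocartesian fibrations are the left fibrations. In all cases the local objects are the fibrant objects that carry all possible markings.

Let $U$ forget markings, and let $(-)^{\max}$ be its right adjoint. Give each unmarked category the model structure generated by $U(J)$, where $J$ is the corresponding set of generators. By adjunction, $Y$ is fibrant if and only if $Y^{\max}$ is, and
$$\mathrm{Map}(UK,Y)=\mathrm{Map}(K,Y^{\max}).$$
So $U$ creates the localized weak equivalences. Its counit is the identity, so $U$ is a Quillen equivalence. Since $U$ commutes with $d$ and $\tau$, we obtain the unmarked versions of Theorems 1–3. In case (a) the fibrant objects over $A\times B$ are exactly the bifibrations.

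In the unmarked setting $\tau$ also has a left adjoint $\tau_!$, with $\tau_!\Delta^n=\Delta^n\boxtimes(\Delta^n)^{op}$. It preserves monomorphisms, because it preserves intersections of faces. The unit on $\Delta^n$ is the diagonal $\Delta^n\to\Delta^n\times\Delta^n$. This preserves the initial vertex, so it is a *covariant* equivalence. By cell induction the unit is always a covariant equivalence. Since $\tau$ reflects weak equivalences, $\tau_!$ is also a left Quillen equivalence.

It remains to identify the unmarked bisimplicial structure. In it, $\Lambda^m_0\boxtimes M\to\Delta^m\boxtimes M$ is a weak equivalence for $M=\Delta^0$ by (D3). The same then holds for $M=\Delta^n$ by (D2), and for all $M$ by cell induction. By Lemma 7(1), the fibrant objects are therefore exactly those that extend along (D2) and along
$$(\Lambda^m_k\subset\Delta^m)\mathbin{\hat\boxtimes}\partial_n,\qquad 0\le k<m.$$

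Bisimplicial sets over $A\boxtimes B$ are the same as correspondences [Ca, §3]: the $(m,n)$-cells of a correspondence $X$ are the maps $\Delta^n\star\Delta^m\to X$ over $\Delta^1$. The extension conditions above say precisely that $X\to B\star A$ is an inner fibration. By Campbell's theorem, our structure is thus the model structure on $\mathrm{Corr}(A,B)$. Under this identification, $\tau_!$, $\tau$ and $d$ are Stevenson's $a_!$, $a^*$ and $d^*$. ∎

## References

- [AF] D. Ayala, J. Francis, *Fibrations of ∞-categories*, arXiv:1702.02681.
- [BGN] C. Barwick, S. Glasman, D. Nardin, *Dualizing cartesian and cocartesian fibrations*, arXiv:1409.2165.
- [Ca] A. Campbell, *Joyal's cylinder conjecture*, arXiv:1911.02631.
- [Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge, 2019.
- [Ge] T. Geiß, *Factorization systems on ∞-categories: un/straightening and monadicity*, arXiv:2608.29261.
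- [HHLN] R. Haugseng, F. Hebestreit, S. Linskens, J. Nuiten, *Two-variable fibrations, factorisation systems and ∞-categories of spans*, arXiv:2011.11042.
- [Hi] P. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.
- [HTT] J. Lurie, *Higher Topos Theory*, Princeton, 2009.
- [JT] A. Joyal, M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).
- [Ju] B. Juran, *On orthogonal factorization systems and double categories*, arXiv:2501.01363.
- [LZ] Y. Liu, W. Zheng, *Gluing restricted nerves of ∞-categories*, arXiv:1211.5294.
- [Nu] J. Nuiten, *On straightening for Segal spaces*, arXiv:2108.11431.
- [Ol] M. Olschok, *Left determined model structures for locally presentable categories*, arXiv:0901.1627.
- [St] D. Stevenson, *Model structures for correspondences and bifibrations*, arXiv:1807.08226.
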